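\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathscr D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\Ci}{\mathbf C_\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}
\numberwithin{equation}{section}

\title[Relaxation for the Boltzmann-Fermi-Dirac equation]{A short proof of
quantitative relaxation for the Boltzmann-Fermi-Dirac equation with cutoff
hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

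\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borsoni and Lods on the explicit rate
of relaxation for the spatially homogeneous Boltzmann-Fermi-Dirac equation with
cutoff hard potentials. The uniform-in-$\e$ $L^\infty$ bound follows from a
maximum principle, and the entropy production is bounded from below by a
Hilbert space argument. Neither a Maxwellian lower bound nor Villani's entropy
inequality is used. The proof gives every algebraic rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Boltzmann-Fermi-Dirac equation}
The purpose of this paper is to prove, by elementary means, the quantitative
convergence theorem of Borsoni and Lods~\cite{BL} for a spatially homogeneous
gas of fermions. Given a quantum parameter $\e>0$, the density
$f=f(t,v)\in[0,\e^{-1}]$ of such a gas solves
\begin{equation}\label{eq:BFD}
\partial_t f=\int_{\R^3\times\Sb^2}
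\Big[f'f'_*(1-\e f)(1-\e f_*)-ff_*(1-\e f')(1-\e f'_*)\Big]B\dd v_*\dd\sigma,
\end{equation}
with $f(0)=\fin$. Here $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
\begin{equation}\label{eq:coll}
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma .
\end{equation}
The kernel is that of hard potentials with angular cutoff:
\begin{equation}\label{eq:B}
B=|v-v_*|^\gamma\,b(\cos\theta),\qquad \gamma\in(0,1],\qquad
0<\|b\|_1:=\int_{\Sb^2}b(\cos\theta)\dd\sigma<\infty,
\end{equation}
where $b\geq0$ and $\theta\in[0,\pi]$ is the angle between $\sigma$ and $v-v_*$.

\subsection{Notations}
We write $\la v\ra=\sqrt{1+|v|^2}$, so that $|v-w|\leq\la v\ra\la w\ra$, and
$\|g\|_{L^p_k}=\|\la\cdot\ra^k g\|_p$. The scalar product of real $L^2$ is
$(\cdot,\cdot)$, and $(g\otimes h)(v,v_*)=g(v)h(v_*)$. The initial datum is
nonnegative, with mass $\varrho>0$, mean velocity $u$ and temperature $E$:
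\[
\int_{\R^3}\fin(v)\,\big(1,\,v,\,|v-u|^2\big)\dd v=(\varrho,\,\varrho u,\,3\varrho E),
\qquad \mu:=\|\fin\|_{L^1_2}=\varrho\,(1+|u|^2+3E).
\]
The letters $c,C$ denote explicitly computable positive constants, which may
change from line to line and \emph{never depend on $\e$ or $t$}.

\subsection{Equilibria and relaxation}
Unless $\e\fin$ is the indicator function of a ball, there is a unique
Fermi-Dirac statistics
\[
\M_\e=\frac{M_\e}{1+\e M_\e},\qquad M_\e(v)=\exp\big(a_\e+b_\e|v-u|^2\big),\quad b_\e<0,
\]
with the mass, momentum and energy of $\fin$, see~\cite{Lu}. Convergence to
$\M_\e$ without a rate was studied by Lu and Wennberg~\cite{LW} and by Liu and
Lu~\cite{LiuLu}. The first rate is due to Borsoni and Lods~\cite{BL}, for $\e$
below a threshold determined by $\fin$. Since then, Jiang and Wang~\cite{JW}
have treated moderately soft potentials.

\subsection{The relative entropy and its production}\label{sec:entropy}
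For $0\leq x\leq\e^{-1}$, let
\[
\Phi(x)=x\log x+\e^{-1}(1-\e x)\log(1-\e x),\qquad\text{so that}\qquad
\Phi'(x)=\log\frac{x}{1-\e x}.
\]
The entropy is $\HH_\e(f)=\int\Phi(f)\dd v$, and the relative entropy is
$\HH_\e(f|\M_\e)=\HH_\e(f)-\HH_\e(\M_\e)$. Along solutions, they decrease at the
rate
\begin{equation}\label{eq:D}
\D_\e(f)=\frac14\int_{\R^6\times\Sb^2}(X-Y)\log\frac XY\;B\dd v\dd v_*\dd\sigma\in[0,\infty],
\end{equation}
where $X=f'f'_*(1-\e f)(1-\e f_*)$ and $Y=ff_*(1-\e f')(1-\e f'_*)$.

The plan of~\cite{BL}, which we keep, has two parts. One first bounds
$\|f(t)\|_\infty$ independently of $\e$, so that $1-\e f$ stays away from zero
for small $\e$. One then bounds $\D_\e$ from below by a power of the relative
entropy. In~\cite{BL}, the first part follows~\cite{AG} and passes through a
weighted $L^2$ bound, which needs Young inequalities and a gain of integrability
for the collision operator. The second part combines three substantial results:
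the Maxwellian lower bound of Pulvirenti and Wennberg~\cite{PW}, Villani's
entropy inequality~\cite{Vil} in the form of~\cite{AGT}, and Borsoni's
comparison of classical and quantum entropies~\cite{Bor}. We invoke none of
these results.

\subsection{Main results}
Throughout, $f$ is the conservative solution to~\eqref{eq:BFD} recalled in
Theorem~\ref{theo:cauchy} of the Appendix. The first statement is the $L^\infty$
bound of~\cite{BL}, without the assumption $\fin\in L^1_3$ made there.

\begin{theo}[\textbf{\textit{Uniform-in-$\e$ $L^\infty$ bound}}]\label{theo:Linf}
Assume~\eqref{eq:B} and let $0\leq\fin\in L^1_2\cap L^\infty$. There is an
explicit $\Ci\geq\|\fin\|_\infty$, depending only on $b$, $\varrho$, $E$ and an
upper bound for $\|\fin\|_\infty$, such that
\[
\sup_{t\geq0}\|f(t)\|_\infty\leq\Ci\qquad\text{whenever }0<\e\leq\|\fin\|_\infty^{-1}.
\]
\end{theo}

In the next statement, \emph{the data} are $\gamma$, $b$, $\varrho$, $u$, $E$ and
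upper bounds for $\|\fin\|_{L^1_3}$ and $\|\fin\|_\infty$.

\begin{theo}[\textbf{\textit{Explicit rate of relaxation}}]\label{theo:main}
Assume~\eqref{eq:B} with $b\geq b_0>0$. Let $0\leq\fin\in L^1_3\cap L^\infty$ and
$0<\e\leq\e^{\rm in}:=(2\Ci)^{-1}$. For every $q>0$ there is an explicit
$\mathbf C_q$, depending only on $q$ and the data, such that
\begin{equation}\label{eq:mainH}
\HH_\e(f(t)|\M_\e)\leq\mathbf C_q\,(1+t)^{-q},\qquad t\geq0 .
\end{equation}
Moreover, for $1\leq p<\infty$ and $k\geq0$, the estimate
\begin{equation}\label{eq:mainLp}
\|f(t)-\M_\e\|_{L^p_k}\leq\mathbf C_{q,p,k}\,(1+t)^{-q}
\end{equation}
holds, with an explicit constant depending on $q,p,k$ and the data,
\begin{enumerate}
\item[(a)] for all $t\geq0$, if $pk\leq3$;
\item[(b)] for all $t\geq t_0$, if $pk>3$, where $t_0>0$ is arbitrary and the
constant also depends on $t_0$;
\item[(c)] for all $t\geq0$, if $pk>3$ and $\fin\in L^1_{pk}$, where the constant
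also depends on $\|\fin\|_{L^1_{pk}}$.
\end{enumerate}
\end{theo}

The main theorem of~\cite{BL} is the case $q=\frac1\gamma$ of~\eqref{eq:mainH}
together with the case $q=\frac1{2p\gamma}$ of~\eqref{eq:mainLp}.

\begin{nb}
In the arXiv version of~\cite{BL}, the $L^p_k$ estimate is stated for all $p,k$
and all $t\geq0$. Its proof uses moment bounds that are valid for $t\geq t_0$,
and for $pk>3$ a restriction such as (b) or (c) is necessary. Indeed, let $\fin$
be the indicator function of the union of the balls of centre $(2^n,0,0)$ and
volume $n^{-2}8^{-n}$, $n\geq1$. Then $\fin\in L^1_3\cap L^\infty$, while the
left-hand side of~\eqref{eq:mainLp} is infinite at $t=0$ whenever $pk>3$.
\end{nb}

\begin{nb}
Our choice of $\e^{\rm in}$ gives $1-\e f\geq\frac12$. For any
$\kappa_0\in(0,1)$, the same proof covers $\e\leq(1-\kappa_0)\Ci^{-1}$, with
constants depending on $\kappa_0$. We make no attempt to obtain good constants.
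\end{nb}

The proofs rest on two observations.
\begin{itemize}
\item Away from grazing collisions, the inequality
$xy+yz+zx\leq x^2+y^2+z^2$ bounds the gain term and the quantum correction
together by the convolution $|\cdot|^\gamma*f^2$. The entropy bound alone allows
the loss term to absorb this convolution.
\item For $h=\sqrt{f/(1-\e f)}$, the entropy production controls how far
$h\otimes h$ is, in $L^2$, from being invariant under collisions. The Mehler
semigroup decreases this defect and moves $h$ continuously to its nearest
Gaussian. The spectral gap at that Gaussian therefore gives a \emph{global}
estimate (Proposition~\ref{prop:stab}).
\end{itemize}

The closest work to the second point is that of Wang and
Li~\cite[Section~2]{WL} on the classical Boltzmann operator. They use the square
root of the density and the same projection $P$, and Steps~2 and~3 of our
Proposition~\ref{prop:EEP} have counterparts in their proof. Their stability
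estimate is obtained there by two compactness arguments, which give no explicit
constant. Proposition~\ref{prop:stab} takes the place of such arguments.

Several other ideas are borrowed. Lemma~\ref{lem:cv} is the change of variables
behind the cancellation lemma of~\cite{ADVW}, and entropy bounds already enter
the pointwise estimates of Arkeryd~\cite{Ark}. Lemma~\ref{lem:gap} is a
non-sharp form of the spectral gap of Wang Chang and Uhlenbeck, proved by
Bobylev's method~\cite{Bob}. The Ornstein-Uhlenbeck (Mehler) semigroup was
applied to entropy production in~\cite{CC,TV}. Projections of tensor powers and
their compatibility with this semigroup appear in the study of Strichartz
inequalities~\cite{HZ,BBCH}. Expanding around a nearest optimizer is the method
of~\cite{BE}, and a flow is used to pass from local to global stability
in~\cite{Chr,DEFFL}. Finally, \eqref{eq:bregman} is a variant of the comparison
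in~\cite{Bor}.

\subsection{Organization of the paper}
Theorem~\ref{theo:Linf} is proved in Section~\ref{sec:Linf} and
Theorem~\ref{theo:main} in Section~\ref{sec:rate}. The Appendix states the Cauchy
theory and the standard moment bounds, and proves the latter for completeness.
Besides the Cauchy theory and the existence of $\M_\e$, we use only textbook
facts, such as the completeness of the Hermite functions and Pinsker's
inequality.

\section{\texorpdfstring{The $L^\infty$ bound: proof of
Theorem~\ref{theo:Linf}}{The uniform bound}}\label{sec:Linf}

For a measurable $\phi\geq0$, we set
$\nu[\phi](v)=\int_{\R^3}|v-w|^\gamma\phi(w)\dd w$.

\subsection{A change of variables}

\begin{lem}\label{lem:cv}
Let $\phi\geq0$ and $\beta=\beta(\theta)\geq0$ be measurable. For every $v\in\R^3$,
\[
\int_{\R^3\times\Sb^2}|v-v_*|^\gamma\beta(\theta)\,\phi(v')\dd v_*\dd\sigma
=\nu[\phi](v)\int_{\Sb^2}\frac{\beta(\theta)}{\sin^{3+\gamma}(\theta/2)}\dd\sigma,
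\]
provided the last integral is finite. The same holds with $v'_*$ and $\cos$ in
place of $v'$ and $\sin$.
\end{lem}

\begin{proof}
Write $v_*=v-\rho k$ with $\rho>0$ and $k\in\Sb^2$. Then
$v'=v+\rho\sin(\theta/2)\,\omega$ with $\omega=\frac{\sigma-k}{|\sigma-k|}$.
After rescaling $\rho$, the left-hand side becomes
\[
\int_{\Sb^2\times\Sb^2}\left(\int_0^\infty\rho^{2+\gamma}\phi(v+\rho\omega)\dd\rho\right)
\frac{\beta(\theta)\dd k\dd\sigma}{\sin^{3+\gamma}(\theta/2)} .
\]
The image of the outer measure under $(k,\sigma)\mapsto\omega$ is invariant under
rotations. It is thus a multiple of $\mathrm d\omega$, and its total mass gives
the factor. For $v'_*$, use
$v'_*=v-\rho\cos(\theta/2)\frac{\sigma+k}{|\sigma+k|}$.
\end{proof}

Taking for $\phi$ the indicator function of a null set shows in particular that
$f',f'_*\leq\|f\|_\infty$ for almost every $(v_*,\sigma)$.

\subsection{Consequences of the entropy bound}

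\begin{lem}\label{lem:ent}
Under the assumptions of Theorem~\ref{theo:Linf}, let
$C_0=\varrho\,(1+\log^+\|\fin\|_\infty)+\mu+\pi^{3/2}$. There is an explicit
$c_0>0$, depending only on $\varrho,\mu,C_0$, such that for all $t\geq0$, $K>1$
and $v\in\R^3$,
\begin{equation}\label{eq:ent}
\int_{\{f(t)>K\}}f(t,w)\dd w\leq\frac{C_0}{\log K},\qquad\qquad
\nu[f(t)](v)\geq c_0\la v\ra^\gamma .
\end{equation}
Moreover, $\HH_\e(f(t)|\M_\e)\leq C_0$ whenever $\M_\e$ exists.
\end{lem}

\begin{proof}
We have $x\log x-x\leq\Phi(x)\leq x\log x$ and $-x\log x\leq x|v|^2+e^{-|v|^2}$.
Hence every $0\leq g\leq\e^{-1}$ with the mass and energy of $\fin$ satisfies
\[
0\leq\int_{\R^3} g\log^+g\dd v\leq\HH_\e(g)+\varrho+\mu+\pi^{3/2},
\]
while $\HH_\e(f(t))\leq\HH_\e(\fin)\leq\varrho\log^+\|\fin\|_\infty$. The choice
$g=f(t)$ gives the first bound in~\eqref{eq:ent}, and the choice $g=\M_\e$ gives
the last assertion.

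Let $R=2\sqrt{\mu/\varrho}$ and $K_0=e^{8C_0/\varrho}$, and define $\eta$ by
$\frac{4\pi}3\eta^3K_0=\frac\varrho8$. The mass of $f(t)$ in $\{|w|>R\}$ is at
most $\varrho/4$. So is its mass in any ball of radius $\eta$, by the first bound
with $K=K_0$. The set $\{|w|\leq R,\ |v-w|\geq\eta\}$ thus carries a mass of at
least $\varrho/2$, and on this set
\[
\la v\ra\leq1+R+|v-w|\leq\frac{1+R+\eta}{\eta}\,|v-w| .
\]
As $\gamma\leq1$, we may take $c_0=\frac{\varrho\,\eta}{2(1+R+\eta)}$.
\end{proof}

\subsection{\texorpdfstring{Conclusion of the proof of
Theorem~\ref{theo:Linf}}{Conclusion of the proof}}
By translation we may assume $u=0$. The bracket in~\eqref{eq:BFD} is even in
$\sigma$. In this subsection only, we may therefore replace $b(\cos\theta)$ by
$[b(\cos\theta)+b(-\cos\theta)]\mathbf 1_{\theta\leq\pi/2}$, which changes
neither the equation nor $\|b\|_1$. Fix $\delta\in(0,\frac\pi2)$ such that
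$\int_{\{\theta\leq\delta\}}b\dd\sigma\leq\frac1{24}\|b\|_1$, and set
\[
\Lambda=3\sin^{-4}(\delta/2),\qquad N=\sup_{t\geq0}\|f(t)\|_\infty\leq\e^{-1}.
\]
Since $0\leq\e f\leq1$ and $(1-\e f')(1-\e f'_*)\geq1-\e f'-\e f'_*$, the bracket
in~\eqref{eq:BFD} is at most $\Sigma-ff_*$, where
\[
\Sigma:=f'f'_*+f_*f'+f_*f'_*\leq
\begin{cases}
N\,(f'_*+2f_*)&\text{for }\theta\leq\delta,\\[2pt]
(f_*)^2+(f')^2+(f'_*)^2&\text{for }\delta<\theta\leq\frac\pi2 .
\end{cases}
\]
We integrate this with Lemma~\ref{lem:cv}. In the first range,
$\cos^{-3-\gamma}(\theta/2)\leq4$. In the second,
$\cos(\theta/2)\geq\sin(\theta/2)\geq\sin(\delta/2)$. We obtain
\begin{equation}\label{eq:sub}
\partial_tf\leq\|b\|_1\Big(\frac N4\,\nu[f]+\Lambda\,\nu[f^2]-f\,\nu[f]\Big).
\end{equation}
Next, $f^2\leq Kf+Nf\mathbf 1_{f>K}$ for any $K>1$. By the Cauchy-Schwarz
inequality and~\eqref{eq:ent},
\[
\nu[f^2]\leq K\nu[f]+N\la v\ra^\gamma\int_{\{f>K\}}f\,\la w\ra\dd w
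\leq\bigg(K+\frac N{c_0}\sqrt{\frac{\mu\,C_0}{\log K}}\bigg)\nu[f].
\]
With $K=\exp(16\Lambda^2\mu C_0/c_0^2)$, inequality~\eqref{eq:sub} becomes
\[
\partial_tf\leq\|b\|_1\,\nu[f]\,\Big(\frac N2+\Lambda K-f\Big).
\]
For almost every fixed $v$, this is a linear differential inequality in $t$ with
a bounded nonnegative coefficient. It gives
$f(t,v)\leq\max(\|\fin\|_\infty,\frac N2+\Lambda K)$. Taking the supremum and
using $N<\infty$, we conclude that
\[
N\leq\Ci:=\max\big(\|\fin\|_\infty,\,2\Lambda K\big).
\]
This proves Theorem~\ref{theo:Linf}.\qed

\section{\texorpdfstring{The rate of relaxation: proof of
Theorem~\ref{theo:main}}{The rate of relaxation}}\label{sec:rate}

\subsection{Distance to the Gaussians}
For $F\in L^2(\R^6)$, let
\[
PF(v,v_*)=\frac1{4\pi}\int_{\Sb^2}F(v',v'_*)\dd\sigma .
\]
The group $O(3)$ acts orthogonally on $\R^6$ by rotating $v-v_*$ and fixing
$v+v_*$, and $P$ is the average over this action. Hence $P$ is an orthogonal
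projection. It commutes with multiplication by bounded functions of $|v-v_*|$,
and $P(g\otimes h)=P(h\otimes g)$. It fixes $G\otimes G$ for each of the
Gaussians
\[
G=G_{w,T}(v)=(2\pi T)^{-3/4}\exp\Big(-\frac{|v-w|^2}{4T}\Big),\qquad w\in\R^3,\quad T>0,
\]
which satisfy $\|G\|_2=1$ and $\|G\|_1=(8\pi T)^{3/4}$. We shall consider
functions $r\in L^2(\R^3)$ such that
\begin{equation}\label{eq:orth}
(r,G)=(r,v_iG)=(r,|v|^2G)=0,\qquad i=1,2,3 .
\end{equation}

Take first $G=G_{0,1}$. The orthonormal Hermite basis
$(\psi_\alpha)_{\alpha\in\mathbb N^3}$ of $L^2(\R^3)$ has the generating function
\[
e_\xi(v):=e^{\xi\cdot v-|\xi|^2/2}\,G(v)=\sum_\alpha\frac{\xi^\alpha}{\sqrt{\alpha!}}\,\psi_\alpha(v),
\qquad\xi\in\R^3 .
\]
The $e_\xi$ span a dense subspace, $e_0=G$ and $(e_\xi,G)=1$. Rotating the
variable $(v,v_*)$ in $e_\xi\otimes e_{\xi_*}$ amounts to applying the inverse
rotation to $(\xi,\xi_*)$. This gives Bobylev's identity
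\begin{equation}\label{eq:bob}
P(e_\xi\otimes e_{\xi_*})=\frac1{4\pi}\int_{\Sb^2}e_{\xi'}\otimes e_{\xi'_*}\dd\sigma,
\end{equation}
where $\xi',\xi'_*$ are obtained from $\xi,\xi_*$ by the rule~\eqref{eq:coll}.

\begin{lem}[\textbf{\textit{Spectral gap}}]\label{lem:gap}
If $G=G_{0,1}$ and $r$ satisfies~\eqref{eq:orth}, then
\[
\|(I-P)(r\otimes G+G\otimes r)\|_2\geq\tfrac12\|r\|_2 .
\]
\end{lem}

\begin{proof}
Define a self-adjoint operator $\mathcal K$ on $L^2(\R^3)$ by
$(\mathcal K\phi,\chi)=(P(\phi\otimes G),\chi\otimes G)$. The square of the
left-hand side equals $2\|r\|_2^2-4(\mathcal Kr,r)$, so it suffices to show that
$(\mathcal Kr,r)\leq\frac25\|r\|_2^2$.

Set $\tilde\phi(\xi)=(\phi,e_\xi)$. By~\eqref{eq:bob} with $\xi_*=0$,
\begin{equation}\label{eq:K}
\widetilde{\mathcal K\phi}(\xi)=(\phi,\mathcal Ke_\xi)
=\frac1{4\pi}\int_{\Sb^2}\tilde\phi\Big(\frac{\xi+|\xi|\sigma}2\Big)\dd\sigma .
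\end{equation}
A function $\phi$ belongs to $V_n=\operatorname{span}\{\psi_\alpha:|\alpha|=n\}$
if and only if $\tilde\phi$ is positively homogeneous of degree $n$. Thus
$\mathcal K$ preserves each of the finite-dimensional spaces $V_n$. If
$\mathcal K\phi=\kappa\phi$ with $0\neq\phi\in V_n$, evaluate~\eqref{eq:K} at a
point $\xi$ that maximizes $|\tilde\phi|$ on the unit sphere. This gives
\[
|\kappa|\leq\frac1{4\pi}\int_{\Sb^2}\Big|\frac{\xi+\sigma}2\Big|^n\dd\sigma
=\int_0^1x^{n/2}\dd x=\frac2{n+2},
\]
which is at most $\frac25$ for $n\geq3$.

Now write $r=\sum r_n$ with $r_n\in V_n$. By~\eqref{eq:orth}, $r_0=r_1=0$ and
$\Delta\tilde r(0)=(r,(|v|^2-3)G)=0$. So $\tilde r_2$ is a traceless quadratic
form. Its mean over the sphere vanishes, and~\eqref{eq:K} gives
$\mathcal Kr_2=\frac14r_2$. Summing over $n$ ends the proof.
\end{proof}

The next proposition is the key step. Note that $h$ is not assumed to be close to
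a Gaussian.

\begin{prop}[\textbf{\textit{Global stability}}]\label{prop:stab}
Let $0\leq h\in L^2(\R^3)$, $h\neq0$. The maximum $a=\max_{w,T}(h,G_{w,T})>0$ is
attained at some Gaussian $G$. The remainder $r=h-aG$ satisfies~\eqref{eq:orth},
and
\begin{equation}\label{eq:stab}
\|(I-P)(h\otimes h)\|_2\geq\frac{a^2}{16\,\|h\|_2}\,\|r\|_2 .
\end{equation}
\end{prop}

\begin{proof}
The function $(w,T)\mapsto(h,G_{w,T})$ is positive and smooth. It tends to $0$ as
$|w|+|\log T|\to\infty$: this is clear for bounded $h$ with compact support, and
follows in general by density. So the maximum is attained. At a maximum point,
the derivatives
\[
\partial_{w_i}G=\frac{v_i-w_i}{2T}\,G,\qquad \partial_TG=\frac{|v-w|^2-3T}{4T^2}\,G
\]
are orthogonal to $h$. They are also orthogonal to $G$, because
$\|G_{w,T}\|_2\equiv1$. Together with $(r,G)=0$, this gives~\eqref{eq:orth} and
$\|h\|_2^2=a^2+\|r\|_2^2$. Replacing $h$ by $T^{3/4}h(w+\sqrt T\,\cdot)$ changes
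neither side of~\eqref{eq:stab}, so we may assume $G=G_{0,1}$.

For $\lambda\in[0,1]$, let $S_\lambda$ be the Mehler operator, defined by
$S_\lambda\psi_\alpha=\lambda^{|\alpha|}\psi_\alpha$. It is a self-adjoint
contraction with $S_\lambda e_\xi=e_{\lambda\xi}$. The rule~\eqref{eq:coll} is
homogeneous, so~\eqref{eq:bob} shows that the contraction
$S_\lambda\otimes S_\lambda$ commutes with $P$. Moreover,
$S_\lambda h=aG+S_\lambda r$. The function $S_\lambda r$ still
satisfies~\eqref{eq:orth}, since $G$, $v_iG$ and $(|v|^2-3)G$ are eigenfunctions
of $S_\lambda$. Expanding the tensor square and using $(I-P)(G\otimes G)=0$ and
Lemma~\ref{lem:gap}, we get
\[
\|(I-P)(h\otimes h)\|_2\geq\|(I-P)(S_\lambda h\otimes S_\lambda h)\|_2
\geq\frac a2\,x-x^2,\qquad x:=\|S_\lambda r\|_2 .
\]
As $\lambda$ goes from $0$ to $1$, $x$ goes continuously from $0$ to $\|r\|_2$.
Since $a\leq\|h\|_2$, we can choose $\lambda$ so that
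$x=\frac{a\|r\|_2}{4\|h\|_2}$. Then $x\leq\frac a4$, so the right-hand side is at
least $\frac a4x$. This is~\eqref{eq:stab}.
\end{proof}

\subsection{An entropy/entropy production inequality}

\begin{prop}\label{prop:EEP}
Assume~\eqref{eq:B} with $b\geq b_0>0$. Let $q\geq1$ and $s=2q+2$. Let
$f=f(v)\geq0$ have mass $\varrho>0$ and satisfy
\[
\e f\leq\tfrac12,\qquad\|f\|_\infty\leq A,\qquad\|f\|_{L^1_s}\leq A,
\]
and let $\M_\e$ be the Fermi-Dirac statistics with the mass, momentum and energy
of $f$. Then
\[
\HH_\e(f|\M_\e)\leq C\,\D_\e(f)^{\frac q{q+1}},
\]
with an explicit $C$ depending only on $\gamma,b_0,\varrho,A$ and $q$.
\end{prop}

\begin{proof}
Let $h=\sqrt{f/(1-\e f)}$, so that $f\leq h^2\leq2f$. Write $h=m+r$, where
$m=aG$ and $G=G_{w,T}$ are given by Proposition~\ref{prop:stab}.

\smallskip
\noindent\emph{Step 1: bounds on $m$.} Since $h\geq f/\sqrt A$, Jensen's
inequality gives
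\[
\sqrt{2\varrho}\geq\|h\|_2\geq a\geq(h,G_{0,1})\geq(2\pi)^{-3/4}A^{-1/2}\varrho\,e^{-A/(4\varrho)} .
\]
Using~\eqref{eq:orth} and $s\geq4$, we also have
\[
a\leq\|h\|_\infty\|G\|_1\leq\sqrt{2A}\,(8\pi T)^{3/4},\qquad
a\,(|w|^2+3T)=(h,|v|^2G)\leq\big\||v|^2h\big\|_2\leq\sqrt{2A}.
\]
Hence $a$, $a^{-1}$, $T$, $T^{-1}$ and $|w|$ are at most $C$. It follows that
\begin{equation}\label{eq:m}
\|m\|_\infty+\|m^2\|_{L^1_s}\leq C,\qquad 1+\log^+(h/m)\leq C\la v\ra^2 .
\end{equation}

\smallskip
\noindent\emph{Step 2: the entropy production controls $\|r\|_2^2$.} Let
$F=(I-P)(h\otimes h)$. In~\eqref{eq:D} we have $X=\Pi\,(h'h'_*)^2$ and
$Y=\Pi\,(hh_*)^2$, where
\[
\Pi=(1-\e f)(1-\e f_*)(1-\e f')(1-\e f'_*)\geq\tfrac1{16}.
\]
The inequality $(X-Y)\log(X/Y)\geq4(\sqrt X-\sqrt Y)^2$ and Jensen's inequality
in $\sigma$ give
\[
\D_\e(f)\geq\frac{b_0}{16}\int_{\R^6\times\Sb^2}|v-v_*|^\gamma(hh_*-h'h'_*)^2\dd v\dd v_*\dd\sigma
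\geq\frac{\pi b_0}4\int_{\R^6}|v-v_*|^\gamma F^2\dd v\dd v_* .
\]
To treat small relative velocities, note that $F=(I-P)(r\otimes h+m\otimes r)$,
because $P$ fixes $m\otimes m$. As $P$ commutes with multiplication by
$\mathbf 1_{|v-v_*|\leq\eta}$, we get, for any $\eta>0$,
\[
\|\mathbf 1_{|v-v_*|\leq\eta}F\|_2\leq
\big(\tfrac{4\pi}3\eta^3\big)^{1/2}\big(\|h\|_\infty+\|m\|_\infty\big)\|r\|_2 .
\]
With~\eqref{eq:stab} and Step~1, these two bounds yield
\[
\|r\|_2^2\leq C\|F\|_2^2\leq C_1\eta^3\|r\|_2^2+C\eta^{-\gamma}\D_\e(f).
\]
Choosing $\eta$ so that $C_1\eta^3=\frac12$, we obtain $\|r\|_2^2\leq C\D_\e(f)$.

\smallskip
\noindent\emph{Step 3: $\|r\|_2$ controls the relative entropy.} Let
$\mathcal N=m^2/(1+\e m^2)$. Then $\Phi'(\mathcal N)=2\log m$ is a linear
combination of $1$, $v_i$ and $|v|^2$, so it has the same integral against $f$
and against $\M_\e$. By convexity,
$\Phi(\M_\e)\geq\Phi(\mathcal N)+\Phi'(\mathcal N)(\M_\e-\mathcal N)$. Therefore
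\begin{equation}\label{eq:bregman}
\HH_\e(f|\M_\e)\leq\int_{\R^3}\int_{\mathcal N}^{f}\big[\Phi'(x)-\Phi'(\mathcal N)\big]\dd x\dd v
=\int_{\R^3}\int_m^h\frac{4y\log(y/m)}{(1+\e y^2)^2}\dd y\dd v,
\end{equation}
where we substituted $x=y^2/(1+\e y^2)$. From $\log z\leq z-1$, applied to
$z=m/y$ if $y\leq m$ and to $z=y/m$ if $y\geq m$, we get
\[
y\,|\log(y/m)|\leq|y-m|\,\big(1+\log^+(y/m)\big).
\]
Hence, by~\eqref{eq:m} and H\"older's inequality,
\[
\HH_\e(f|\M_\e)\leq2\int_{\R^3}r^2\Big(1+\log^+\frac hm\Big)\dd v
\leq C\int_{\R^3}r^2\la v\ra^2\dd v
\leq C\,\|r\|_2^{\frac{2q}{q+1}}\,\|r^2\|_{L^1_s}^{\frac1{q+1}} .
\]
Since $r^2\leq2f+m^2$, the last factor is at most $C$. Step~2 completes the proof.
\end{proof}

\subsection{\texorpdfstring{Conclusion of the proof of
Theorem~\ref{theo:main}}{Conclusion of the proof}}
We may assume $q\geq1$. Let $\e\leq\e^{\rm in}$. By Theorem~\ref{theo:Linf},
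$f\leq\Ci$ and $\e f\leq\frac12$. In particular $\M_\e$ exists. Set
$H(t)=\HH_\e(f(t)|\M_\e)$. The function $\Phi'(\M_\e)$ is a linear combination of
$1$, $v_i$ and $|v|^2$, and $\Phi(x)-x\log x$ is convex. With Pinsker's
inequality, this gives
\begin{equation}\label{eq:CKP}
\begin{split}
H(t)&=\int_{\R^3}\big[\Phi(f)-\Phi(\M_\e)-\Phi'(\M_\e)(f-\M_\e)\big]\dd v\\
&\geq\int_{\R^3}f\log\frac f{\M_\e}\dd v\geq\frac1{2\varrho}\|f(t)-\M_\e\|_1^2 .
\end{split}
\end{equation}

By Proposition~\ref{prop:mom}, each moment of $f(t)$ is bounded for $t\geq1$,
uniformly in $\e$. The entropy identity and Proposition~\ref{prop:EEP} thus give
$H'\leq-cH^{1+1/q}$ for almost every $t\geq1$. Integrating, we find
\[
H(t)\leq\Big(\frac q{c\,(t-1)}\Big)^q,\qquad t>1 .
\]
We use this for $t\geq2$, and the bound $H(t)\leq C_0$ of Lemma~\ref{lem:ent} for
$t\leq2$. This proves~\eqref{eq:mainH}.

By~\eqref{eq:CKP}, $f(t)\to\M_\e$ in $L^1$, hence almost everywhere along a
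sequence of times. By Fatou's lemma, $\M_\e$ inherits the bounds of the solution:
\[
\M_\e\leq\Ci,\qquad\|\M_\e\|_{L^1_s}\leq\sup_{t\geq1}\|f(t)\|_{L^1_s}\leq C_s\qquad(s\geq0).
\]
Using the Cauchy-Schwarz inequality and~\eqref{eq:CKP}, we deduce that
\[
\|f(t)-\M_\e\|_{L^p_k}^p\leq\Ci^{p-1}\|f(t)-\M_\e\|_{L^1_{pk}}
\leq\Ci^{p-1}\big(2\varrho H(t)\big)^{1/4}\|f(t)+\M_\e\|_{L^1_{2pk}}^{1/2}.
\]
For $t\geq1$, estimate~\eqref{eq:mainLp} follows from~\eqref{eq:mainH} with $4pq$
in place of $q$. For $t\leq1$, the first inequality shows that it suffices to
bound $\|f(t)\|_{L^1_s}$ for $s=\max(3,pk)$. In cases (a) and (c), the first
estimate in~\eqref{eq:mom} does so. In case (b), the second one does. This proves
Theorem~\ref{theo:main}.\qed

\appendix

\section{Known results on the Boltzmann-Fermi-Dirac equation}

\subsection{The Cauchy problem}
We use the following result of Lu and of Lu and Wennberg~\cite{Lu,LW}, which
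builds on the work of Dolbeault~\cite{Dol}.

\begin{theo}\label{theo:cauchy}
Assume~\eqref{eq:B}, and let $\fin\in L^1_2$ with $0\leq\fin\leq\e^{-1}$. There is
a unique solution $0\leq f\leq\e^{-1}$ to~\eqref{eq:BFD} that conserves mass,
momentum and energy. For almost every $v$, the map $t\mapsto f(t,v)$ is locally
absolutely continuous and satisfies~\eqref{eq:BFD} for almost every $t$. Moreover,
\[
\HH_\e(f(t))=\HH_\e(\fin)-\int_0^t\D_\e(f(\tau))\dd\tau,\qquad t\geq0 .
\]
\end{theo}

\subsection{Moment estimates}
The creation of moments for~\eqref{eq:BFD} is due to Lu~\cite[Theorem~2]{Lu}, and
\cite{BL} quotes it from there. We include the classical Povzner argument, in the
form needed above, so that the uniformity in $\e$ can be checked directly.

\begin{prop}\label{prop:mom}
Under the assumptions of Theorem~\ref{theo:main}, let
$\mu_s(t)=\|f(t)\|_{L^1_s}$. For $s\geq3$ there is an explicit $C_s$, depending
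only on $s$ and the data, such that
\begin{equation}\label{eq:mom}
\mu_s(t)\leq e^{C_st}\mu_s(0),\qquad\mu_s(t)\leq C_s\big(1+t^{-s/\gamma}\big),\qquad t>0 .
\end{equation}
\end{prop}

\begin{proof}
Let $x,y,x',y'$ be the values of $\la\cdot\ra^2$ at $v,v_*,v',v'_*$, so that
$x'+y'=x+y$. Set
\[
\Psi_n(x)=\frac s2\int_0^x\min(z,n)^{\frac s2-1}\dd z,\qquad
J_n(x,y)=\Psi_n(x+y)-\Psi_n(x)-\Psi_n(y).
\]
Since $J_n(x,y)=\int_0^x\int_0^y\Psi_n''(z+z')\dd z'\dd z$, the $J_n$ are
nonnegative and increase to $J(x,y)=(x+y)^{s/2}-x^{s/2}-y^{s/2}$. Each $\Psi_n$ is
the sum of a linear and a bounded function, and the energy is conserved. The weak
form of~\eqref{eq:BFD} therefore applies:
\begin{multline}\label{eq:weak}
\frac{\mathrm d}{\mathrm dt}\int_{\R^3}f\,\Psi_n(x)\dd v\\
=\frac12\int_{\R^6\times\Sb^2}ff_*(1-\e f')(1-\e f'_*)\big[J_n(x,y)-J_n(x',y')\big]B\dd v\dd v_*\dd\sigma .
\end{multline}
If $y\leq x$, then $|v-v_*|^\gamma\leq x$ and
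\[
J_n(x,y)\leq y\,\Psi_n'(2x)\leq2^{s-2}y\,\Psi_n'(x/2)\leq2^{s-1}y\,\Psi_n(x)/x .
\]
By symmetry, the term $J_n(x,y)$ contributes at most
$2^{s-1}\|b\|_1\,\mu\int f\Psi_n\dd v$ to~\eqref{eq:weak}. Gr\"onwall's lemma and
monotone convergence give $\mu_s(t)\leq e^{C(t-t_1)}\mu_s(t_1)$ for
$t\geq t_1\geq0$. This proves the first estimate.

Next, $x'/(x+y)$ is an affine function of $\sigma$ with mean $\frac12$ and values
in $[0,1]$. It thus lies in $[\frac14,\frac34]$ on at least half of the sphere, and
so $\int_{\Sb^2}J(x',y')\dd\sigma\geq c\la v\ra^s$. Suppose that
$\mu_s(t_1)<\infty$. Integrate~\eqref{eq:weak} in time and let $n\to\infty$ in each
term, by monotone convergence. This shows that $\mu_s$ is locally absolutely
continuous on $[t_1,\infty)$. Using $\e f\leq\frac12$, $b\geq b_0$ and the lower
bound on $\nu[f]$ in~\eqref{eq:ent}, we get
\[
\mu_s'\leq C\mu_s-c\,\mu_{s+\gamma}\qquad\text{almost everywhere on }(t_1,\infty).
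\]
In particular, $\mu_{s+\gamma}(t)$ is finite for almost every $t>t_1$, hence for
every $t>t_1$ by the first part of the proof. Starting from $\mu_3(0)<\infty$, we
see by induction that all moments are finite for $t>0$. The differential
inequality thus holds on $(0,\infty)$ for every $s\geq3$.

Finally, $\mu_{s+\gamma}\geq\varrho^{-\gamma/s}\mu_s^{1+\gamma/s}$ by Jensen's
inequality. So $Z=\mu_s^{-\gamma/s}>0$ satisfies $Z'\geq c-CZ$, and
$Z(t)\geq\frac cC(1-e^{-Ct})$. This is the second estimate.
\end{proof}

\end{document}
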